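# Calabi–Yau algebras as quantum homogeneous spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over an algebraically closed field of characteristic zero, we show that every equidimensional affine Gorenstein scheme with trivial canonical module is a quantum homogeneous space. This includes all smooth affine Calabi–Yau varieties and all complete intersections, in particular all plane curves. It follows that the singularities of commutative affine quantum homogeneous spaces are exactly the Gorenstein singularities. The method also applies to skew Calabi–Yau algebras that are finite over their centres and have a Nakayama automorphism of finite order, and to all Koszul Artin–Schelter regular algebras.

## Introduction

Transitive quantum symmetry is a standard source of Calabi–Yau duality. Brown and Zhang [BZ] established twisted Poincaré duality for noetherian Artin–Schelter regular Hopf algebras. Krähmer [Kr] and Liu and Wu [LW] extended their work to *quantum homogeneous spaces*, that is, coideal subalgebras over which the Hopf algebra is faithfully flat. Zhu [Zh1] proved that a faithfully flat Hopf Galois extension is skew Calabi–Yau when its base and its Hopf algebra are.

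This paper concerns the converse: does duality force transitive quantum symmetry? Brown and Tabiri [BT] asked which commutative affine algebras are quantum homogeneous spaces, and suggested that they must be Gorenstein. Examples have been found one family at a time:

- the cusps $y^m=x^n$ [GZ];
- the nodal cubic [KT];
- the curves $f(y)=g(x)$ in which each of $f,g$ is a power of the variable or has degree at most five [BT].

To our knowledge, the question was open even for plane curves. We prove that the Calabi–Yau condition is sufficient, with no smoothness assumption. The base field $k$ is algebraically closed of characteristic zero.

**Theorem 0.1** (Theorem 4.1). *Let $A$ be a commutative, affine, equidimensional Gorenstein algebra whose canonical module is isomorphic to $A$. Then $A$ is a quantum homogeneous space of a finitely presented Hopf algebra with bijective antipode. Any closed point can serve as base point.*

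Thus a variety with no automorphisms, with singular points, or with several different components can be homogeneous under a quantum group. The Gorenstein condition is also necessary (Theorem 4.2), which gives two characterizations.

**Corollary 0.2** (Corollary 4.3).

1. *A commutative connected graded affine algebra is a quantum homogeneous space if and only if it is Gorenstein.*
2. *A closed point of a scheme of finite type over $k$ has an affine neighbourhood that is a quantum homogeneous space if and only if its local ring is Gorenstein.*

Commutativity is not essential.

**Theorem 0.3** (Theorems 4.5 and 4.7, Corollary 4.6). *The following algebras are quantum homogeneous spaces:*

1. *every augmented affine skew Calabi–Yau algebra that is finite over its centre and has a Nakayama automorphism of finite order;*
2. *every Artin–Schelter regular domain that is finite over its centre;*
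3. *every Koszul Artin–Schelter regular algebra.*

We do not claim that our Hopf algebras are noetherian or pointed. We also leave open the case of a commutative Gorenstein algebra with nontrivial canonical module.

The proof starts from two ingredients of [Zh1], the translation map and Frobenius extensions. For a Hopf Galois object $B$, the image of the translation map generates $B\otimes B$ freely on both sides. We construct such a common basis for the tensor product of two Frobenius algebras over a polynomial ring. This lets us compare $A$ with a degeneration of $A$ that is visibly homogeneous. Tensoring with a regular representation and changing basis then makes the resulting symmetry locally finite.

Several ingredients come from elsewhere. The three-step degeneration of a commutative Frobenius algebra appears in [HJNY]. The Hopf algebra in §1.3 is of the type studied by Walton and Wang [WW]. The scalar $\alpha$ in §2.1 is, up to normalization, the parameter of Gurevich's Hecke symmetry attached to a bilinear form [Gu]. Theorem 0.3(3) relies on [RV] and [HNU]. Theorem 4.2 uses the adjoint action argument of [BZ, Kr] and may overlap with [Zh2]; it is included to complete the characterizations. The existence theorems are the new contribution.

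Section 1 gives a criterion for an algebra to be a quantum homogeneous space, and a normal form for Frobenius algebras. Section 2 constructs the symmetry, and Section 3 the Hopf algebra. Section 4 deduces the results above.

## 1. Preliminaries

Unadorned tensor products are over $k$. We use Sweedler notation without summation signs and refer to [Mo] for Hopf algebras. An algebra $A$ is *skew Calabi–Yau* of dimension $d$ if it is homologically smooth and $\mathrm{RHom}_{A^e}(A,A^e)\cong A_\mu[-d]$ for an automorphism $\mu$, called a Nakayama automorphism.

### 1.1. A criterion for quantum homogeneous spaces

**Definition 1.1.** Let $\varepsilon:A\to k$ be an algebra map. We call $A$ a *quantum homogeneous space with base point $\varepsilon$* if it embeds in a Hopf algebra $H$ with bijective antipode so that:

- $\Delta(A)\subseteq A\otimes H$;
- the counit restricts to $\varepsilon$;
- $H$ is faithfully flat as a left and as a right $A$-module.

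**Lemma 1.2.** *Let $H$ be a Hopf algebra with bijective antipode.*

1. *For any left $H$-module $M$, the diagonal modules $M\otimes H$ and $H\otimes M$ are free.*
2. *If $(B,\rho)$ is a right $H$-comodule algebra, then $B\otimes H$ is a free left $B$-module via $\rho$.*

*Proof.* For (1), use the bijections $h\otimes m\mapsto h_1m\otimes h_2$ and $h\otimes m\mapsto h_1\otimes h_2m$. For (2), use $b\otimes h\mapsto b_0\otimes b_1h$, whose inverse is $b\otimes h\mapsto b_0\otimes S(b_1)h$. ∎

**Proposition 1.3.** *Let $H$ be a Hopf algebra with bijective antipode, $(A,\rho)$ a right $H$-comodule algebra, and $\varepsilon:A\to k$ an algebra map. Put $\iota=(\varepsilon\otimes\mathrm{id})\rho:A\to H$. Suppose that some nonzero left $H$-module and some nonzero right $H$-module are free over $A$ via $\iota$. Then $\iota$ makes $A$ a quantum homogeneous space with base point $\varepsilon$.*

*Proof.* We have $\Delta\iota=(\iota\otimes\mathrm{id})\rho$ and $\varepsilon_H\iota=\varepsilon$. Let $M$ be the given left module. By Lemma 1.2(1), $M\otimes H$ is a direct sum of copies of $H$.

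An element $a\in A$ acts on $M\otimes H$ as $\iota(a_0)\otimes a_1$. Since $M$ is free over $A$, Lemma 1.2(2) shows that $M\otimes H$ is free over $A$. So a direct sum of copies of $H$ is a nonzero free left $A$-module. Hence $\iota$ is injective and $H$ is left faithfully flat. The same argument for $A^{op}$ and $H^{op}$ gives the other side. ∎

**Lemma 1.4.** *Let $H$ be a bialgebra and $L\subseteq H$ a sub-bialgebra with bijective antipode. Let $V$ be a finite-dimensional $H$-comodule with a filtration whose subquotients are $L$-comodules. If $L$ and the matrix coefficients of $V$ generate $H$ as an algebra, then $H$ has a bijective antipode.*

*Proof.* The space $H$ is spanned by coefficients of tensor products of copies of $V$ and finite-dimensional $L$-comodules. Every simple $H$-comodule is a composition factor of such a product, so it is an $L$-comodule. Thus the coradical of $H$ lies in $L$.

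By Takeuchi's lemma [Mo, 5.2.10], a linear map from a coalgebra to an algebra is convolution invertible if its restriction to the coradical is. Hence both $H$ and $H^{op}$ have antipodes. ∎

### 1.2. Frobenius algebras over polynomial rings

Let $P=k[y_1,\dots,y_d]$ be a central subalgebra of $A$. We call $A$ *Frobenius over $P$* if it is a finitely generated projective $P$-module with a $P$-linear map $\varphi:A\to P$ for which the pairing $\varphi(ab)$ is perfect. The associated automorphism $\nu$ is defined by
$$\varphi(ab)=\varphi(b\,\nu(a)).$$
It fixes the centre, and $\varphi\nu=\varphi$.

Finitely generated projective $P$-modules are free, by the Quillen–Suslin theorem. Choose bases $(x_r)$ and $(x^r)$ of $A$ with $\varphi(x^rx_s)=\delta_{rs}$. Then $\sum ax_r\otimes_P x^r=\sum x_r\otimes_P x^ra$ for all $a$. Therefore
$$\eta=\sum_r x_rx^r$$
is central. It does not depend on the bases.

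**Definition 1.5.** A $P$-basis $1,w_1,\dots,w_e,z$ of $A$, with $e\ge0$, is *adapted* if:

- **(A1)** $\varphi(z)=1$, and $\varphi$ vanishes on $1$, $w_i$, $w_iz$, $zw_i$ and $z^2$;
- **(A2)** the matrix $F_{ij}=\varphi(w_iw_j)$ lies in $\mathrm{GL}_e(k)$;
- **(A3)** either $\varphi(\eta)\neq0$ or $\eta=0$.

Write $F^{-1}=(F^{ab})$ and $\theta=\sum_{a,b}F^{ab}F_{ab}$. Then
$$\eta=2z+\sum_{a,b}F^{ab}w_aw_b,\qquad \varphi(\eta)=2+\theta. \tag{1.1}$$
The same basis is adapted for $A^{op}$, with matrix $F^t$ and the same element $\eta$.

**Proposition 1.6.** *Let $A\ne k$ be an augmented algebra that is Frobenius over $P$, and let $K$ be the fraction field of $P$. Assume one of the following:*

- **(a)** *$\nu=\mathrm{id}$;*
- **(b)** *$\nu$ has finite order and $A\otimes_PK$ is semisimple.*

*Then, after changing $P$ and $\varphi$, the algebra $A$ has an adapted basis.*

*Proof.* **Step 1: we arrange that $\varphi(1)=0$.** Suppose $d\geq1$. Replace $P$ by $P'=k[y_1^m,y_2,\dots,y_d]$, and compose $\varphi$ with the Frobenius form $P\to P'$ that takes the coefficient of $y_1^{m-1}$. This changes neither $\nu$ nor the algebra $A\otimes_PK$. For large $m$ the new form kills $1$.

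Suppose $d=0$. Semisimple algebras are symmetric, so we may assume (a). It suffices to find a central unit $c$ with $\varphi(c)=0$, since we can then use $\varphi(c\,\cdot)$. Write the augmentation as $\varepsilon=\varphi(t\,\cdot)$. Then $ta=at=\varepsilon(a)t$ and $\varphi(t)=1$.

If $\varepsilon(t)=0$, then $t^2=0$ and we take $c=1-\varphi(1)t$. Otherwise $A=k\times A'$ with $A'\ne0$. The element $\eta'$ of $A'$ has $\varphi(\eta')=\dim A'\neq0$. Central units span the centre of $A'$, so $\varphi(c')\neq0$ for some central unit $c'$ of $A'$. Take $c=(c_0,c')$ for the appropriate $c_0\in k^\times$.

**Step 2: (A1).** The pairing is perfect and $1$ is nonzero modulo every maximal ideal of $P$. Hence there is $z_0$ with $\varphi(z_0)=1$. By averaging, we may assume $\nu(z_0)=z_0$. Put $z=z_0-\frac12\varphi(z_0^2)$. Then $\varphi(z)=1$, $\varphi(z^2)=0$, and $\varphi(za)=\varphi(az)$ for all $a$. We obtain a $\nu$-stable orthogonal decomposition
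$$A=(P\oplus Pz)\oplus W,\qquad W=\{a:\varphi(a)=\varphi(za)=0\}.$$

**Step 3: (A2).** Decompose $W$ into eigenspaces $W_\zeta$ of $\nu$. These are free $P$-modules. The module $W_\zeta$ pairs perfectly with $W_{\zeta^{-1}}$ and trivially with the other eigenspaces. For $\zeta\neq\pm1$, dual bases give a constant Gram matrix on $W_\zeta\oplus W_{\zeta^{-1}}$.

On $W_1$ the form is symmetric, with discriminant in $P^\times=k^\times$. On $W_{-1}$ it is alternating. These forms therefore define a principal $\mathrm{SO}$-bundle and a principal $\mathrm{Sp}$-bundle on $\mathbb A^d$. By Raghunathan's theorem [Ra], principal bundles under connected reductive groups on affine space over an algebraically closed field are trivial. So both forms have constant Gram matrices in suitable bases.

**Step 4: (A3).** In case (a), $\varphi(\eta)=\operatorname{rank}_PA\neq0$.

In case (b), $A\otimes_P\overline K$ is a product of matrix algebras. On the $i$th factor, $\varphi=\operatorname{tr}(g_i\,\cdot)$ for an invertible matrix $g_i$, and $\nu$ is conjugation by $g_i$. The dual bases $(e_{pq})$ and $(g_i^{-1}e_{qp})$ show that $\eta$ has component $\operatorname{tr}(g_i^{-1})$ there. Thus
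$$\varphi(\eta)=\sum_i\operatorname{tr}(g_i)\operatorname{tr}(g_i^{-1}).$$
Each $g_i$ is a scalar multiple of a matrix $g_i'$ of finite order. After embedding the relevant cyclotomic field in $\mathbb C$, the sum equals $\sum_i|\operatorname{tr}g_i'|^2$. If it vanishes, then every $\operatorname{tr}(g_i^{-1})$ vanishes, so $\eta=0$. ∎

Given an adapted basis, assign weights $0,1,2$ to $1,w_i,z$ respectively, and weight $0$ to $P$. This defines an algebra filtration
$$A_{\le0}=P,\qquad A_{\le1}=P\oplus W,\qquad A_{\le2}=A,$$
where $W=\bigoplus Pw_i$. The associated graded algebra is
$$\overline A=P\otimes E,\qquad E=k\oplus\bigoplus_ikw_i\oplus kz.$$
In $E$ we have $w_iw_j=F_{ij}z$, and all products of weight at least three vanish. The algebra $\overline A$ is Frobenius over $P$, with $\eta=(2+\theta)z$. Its displayed basis is therefore adapted, with the same matrix $F$.

### 1.3. The Hopf algebra of a bilinear form

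Let $L=L(F)$ be the universal algebra with an invertible element $D$ and an invertible $e\times e$ matrix $u=(u_{ij})$ such that
$$u^tFu=FD,\qquad\text{that is,}\qquad \sum_{a,b}F_{ab}u_{ai}u_{bj}=F_{ij}D. \tag{1.2}$$
Since $u^{-1}=F^{-1}D^{-1}u^tF$, the elements $u_{ij}$ and $D^{\pm1}$ generate $L$. It is a bialgebra with $\Delta u_{ij}=\sum_lu_{il}\otimes u_{lj}$ and $\Delta D=D\otimes D$. The formulas
$$w_j\mapsto\sum_iw_i\otimes u_{ij},\qquad z\mapsto z\otimes D$$
make $E$ a right $L$-comodule algebra.

**Lemma 1.7.** *The bialgebra $L$ has a bijective antipode.*

*Proof.* Put $v=u^{-1}$. Multiplying (1.2) on the right by entries of $v$ gives
$$\sum_{a,b}F_{ab}v_{bj}v_{ai}=F_{ij}D^{-1}.$$
The matrix $v^t=F^t(D^{-1}u)(F^{-1})^t$ is invertible over $L$, so $v$ is invertible over $L^{op}$. Hence $u\mapsto v$, $D\mapsto D^{-1}$ defines an algebra map $L\to L^{op}$. It satisfies the antipode identities on generators, so it is an antipode.

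Given (1.2) with $D$ invertible, $u$ is invertible if and only if $u^t$ is. Thus $L(F)^{op}\cong L(F^t)$, and $L^{op}$ also has an antipode. ∎

## 2. Twisting maps between Frobenius algebras

Let $(B,\varphi)$ and $(B',\varphi')$ be Frobenius over $P$, with adapted bases having the same matrix $F$. We denote both bases by $1,w_i,z$.

**Definition 2.1.** Let $T$ be a $k$-algebra. A *twisting map* is a $k$-algebra map $\psi:B\to B'\otimes T$ such that
$$\psi(y_a)=y_a\otimes1+1\otimes s_a\quad(s_a\in T),\qquad \psi(w_j)\in B'_{\le1}\otimes T.$$
Its *symbol* $(u,D)$ consists of the elements $u_{ij},D\in P\otimes T$ determined by
$$\psi(w_j)\equiv\sum_iw_iu_{ij}\pmod{P\otimes T},\qquad \psi(z)\equiv zD\pmod{B'_{\le1}\otimes T}.$$
We call $\psi$ *straight* if $u$ and $D$ are invertible and independent of $y_1,\dots,y_d$.

A twisting map sends $B_{\le1}$ into $B'_{\le1}\otimes T$. Comparing coefficients of $z$ in $\psi(w_i)\psi(w_j)=\psi(w_iw_j)$ shows that every symbol satisfies (1.2).

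### 2.1. A common basis of $B\otimes_PB'$

Let $M=M_0\oplus M_1\oplus M_2$ be a graded vector space whose components have dimensions $1,e,1$. We call this grading the weight. An element of $P\otimes\operatorname{End}M$ is *triangular* if it is the sum of a weight-preserving element of $\operatorname{End}M$ and a strictly weight-lowering element of $P\otimes\operatorname{End}M$. In particular, its diagonal blocks are constant.

**Proposition 2.2.** *There is a $P$-linear twisting map $\psi:B\to B'\otimes\operatorname{End}M$ with the following properties.*

1. *Its symbol is invertible, and the elements $u_{ij}$ and $D^{\pm1}$ are triangular.*
2. *For every left $B'$-module $N$, the $B$-module $N\otimes M$ defined by $\psi$ is isomorphic to $B\otimes_PN$.*

*Proof.* Regard $X=B\otimes_PB'$ as a $B$-$B'$-bimodule, filtered by total weight. Then $\operatorname{gr}X=P\otimes E\otimes E$. Identify the two copies of $W$ using their bases, and write $\langle w_i,w_j\rangle=F_{ij}$.

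Let $\eta_W,\eta'_W\in W$ be the $W$-components of $\eta\in B$ and $\eta'\in B'$. Since $\eta$ and $\eta'$ are central, (A1) gives
$$\langle w_j,\eta_W\rangle=\varphi(w_j\eta)=\langle\eta_W,w_j\rangle,\qquad \langle w_j,\eta'_W\rangle=\varphi'(\eta'w_j)=\langle\eta'_W,w_j\rangle. \tag{2.1}$$

Choose $\alpha\in k$ with $\alpha^2+\theta\alpha+1=0$. Choose $v\in W$ with
$$(1-\alpha)v=\alpha^2\eta'_W-\alpha\eta_W. \tag{2.2}$$
If $\alpha\ne1$, this determines $v$. If $\alpha=1$, then $\theta+2=0$, so $\eta=\eta'=0$ by (1.1) and (A3), and we take $v=0$. In both cases $\langle w_j,v\rangle=\langle v,w_j\rangle$ for all $j$.

Define elements of weights $0,1,2$ by
$$m_0=1\otimes1,\qquad m_i=w_i\otimes1-1\otimes w_i\quad(1\le i\le e),$$
$$m_*=z\otimes1+\alpha\sum_{a,b}F^{ab}\,w_a\otimes w_b+\alpha^2(1\otimes z)+v\otimes1.$$
Identify $M$ with their $k$-span. Since $\alpha\neq0$, their leading terms form a basis of $E\otimes E$ both as a left and as a right $E$-module. Consequently the products $b\,m_r$ of total weight at most $l$, with $b$ in the adapted basis, form a $P$-basis of $X_{\le l}$. The same holds for the products $m_rb'$.

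We claim that
$$B_{\le1}M=MB'_{\le1}. \tag{2.3}$$
Define a $P$-linear map $\lambda:X\to P$ by
$$\lambda(z\otimes1)=\lambda(1\otimes z)=1,\qquad \lambda(w_a\otimes w_b)=F_{ab},$$
and by zero on the other tensor products of basis elements. By (A1),
$$\lambda(b\otimes1)=\varphi(b),\quad \lambda(b\otimes w_j)=\varphi(bw_j),\quad \lambda(1\otimes b')=\varphi'(b'),\quad \lambda(w_j\otimes b')=\varphi'(w_jb').$$
Thus $\lambda$ kills $X_{\le1}$, $w_jm_i$ and $m_iw_j$. It also kills $m_*$, because $\lambda(m_*)=1+\alpha\theta+\alpha^2$. On the other hand, $\lambda(zm_0)=\lambda(m_0z)=1$.

Put $J=X_{\le2}\cap\ker\lambda$. The two bases of $X_{\le2}$ now give
$$B_{\le1}M=J+\sum_jP\,w_jm_*,\qquad MB'_{\le1}=J+\sum_jP\,m_*w_j.$$
It remains to show that $w_jm_*-\alpha m_*w_j\in J$.

The weight three components of $w_jm_*$ and $m_*w_j$ are, respectively,
$$\alpha\,z\otimes w_j+\alpha^2w_j\otimes z\qquad\text{and}\qquad z\otimes w_j+\alpha\,w_j\otimes z.$$
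Hence $w_jm_*-\alpha m_*w_j\in X_{\le2}$. By (1.1) and (A1),
$$\lambda(w_jm_*)=\alpha\varphi(w_j\eta)+\langle w_j,v\rangle,\qquad \lambda(m_*w_j)=\alpha\varphi'(\eta'w_j)+\langle v,w_j\rangle.$$
Using (2.1) and (2.2), we find
$$\lambda(w_jm_*-\alpha m_*w_j)=\big\langle w_j,\ \alpha\eta_W-\alpha^2\eta'_W+(1-\alpha)v\big\rangle=0.$$
This proves (2.3).

Define $\psi$ by $b\,m_s=\sum_rm_r\,\psi(b)_{rs}$. It is a $P$-linear algebra map, and it is a twisting map by (2.3). Property (2) holds because $N\otimes M\cong X\otimes_{B'}N=B\otimes_PN$.

By (2.3), both $(zm_r)$ and $(m_rz)$ are $P$-bases of $X/MB'_{\le1}$. Their transition matrix is $D$, so $D$ is invertible. By (1.2), $u$ has a left inverse. Being a finite square matrix over $P$, it is invertible.

Finally, the filtration shows that $u_{ij}$ and $D$ do not raise weight. Their weight-preserving parts are computed from the leading terms of the $m_r$ in $E\otimes E$, so they are constant. Thus $u_{ij}$ and $D$ are triangular, and hence so is $D^{-1}$. ∎

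### 2.2. Straightening the symbol

Under repeated composition of twisting maps, the degree of the symbol in $y_1,\dots,y_d$ can grow without bound. This would prevent the local finiteness that a coaction requires. The next result removes the difficulty.

**Proposition 2.3.** *Let $A$ have an adapted basis. There is a straight twisting map $\Psi:A\to A\otimes\operatorname{End}\mathcal M$, with $\mathcal M\neq0$, such that:*

1. *the symbol of $\Psi$ makes $\mathcal M$ a free $L$-module;*
2. *for every algebra map $\varepsilon:A\to k$, the map $(\varepsilon\otimes\mathrm{id})\Psi$ makes $\mathcal M$ a free left $A$-module.*

*Proof.* Let $R=k[s_1,\dots,s_d]\otimes L$, with each $s_a$ primitive. This Hopf algebra has a bijective antipode. It coacts on $\overline A=P\otimes E$ by $y_a\mapsto y_a\otimes1+1\otimes s_a$ and by the coaction of §1.3. Call this coaction $\rho_0$.

Proposition 2.2 gives twisting maps
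$$\psi_1:A\to\overline A\otimes\operatorname{End}M,\qquad \psi_2:\overline A\to A\otimes\operatorname{End}M,$$
with symbols $(u^{(1)},D^{(1)})$ and $(u^{(2)},D^{(2)})$. Put $\mathcal M=M\otimes R\otimes M$ and
$$\Phi=(\psi_2\otimes\mathrm{id}\otimes\mathrm{id})(\rho_0\otimes\mathrm{id})\psi_1:\ A\longrightarrow A\otimes\operatorname{End}M\otimes R\otimes\operatorname{End}M.$$
We view $\Phi$ as a twisting map into $A\otimes\operatorname{End}\mathcal M$.

**Freeness over $A$.** Start with the one-dimensional $A$-module $k_\varepsilon$ and apply the three maps in turn.

- The map $\psi_2$ produces the $\overline A$-module $\overline A\otimes_Pk_\varepsilon=E$.
- The map $\rho_0$ then produces $k[s]\otimes(E\otimes L)$. Here $y_a$ acts as $\varepsilon(y_a)+s_a$, and $E$ acts through its coaction. This is free over $P\otimes E$ by Lemma 1.2(2).
- The map $\psi_1$ then produces a direct sum of copies of $A\otimes_P\overline A$, which is free over $A$.

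So $\Phi$ satisfies (2).

**The symbol has bounded degree.** The symbol of $\Phi$ is
$$\widetilde u=u^{(2)}(y)\;u\;u^{(1)}(y+s),\qquad \widetilde D=D^{(2)}(y)\;D\;D^{(1)}(y+s).$$
The three factors act on the three tensor factors of $\mathcal M$, with $s$ acting on $R$. These elements are invertible, satisfy (1.2), and commute with the $s_a$. Hence there is an algebra map
$$\pi:R\to P\otimes\operatorname{End}\mathcal M,\qquad u\mapsto\widetilde u,\quad D\mapsto\widetilde D,\quad s_a\mapsto s_a.$$

Give $M_i\otimes R\otimes M_j$ weight $i+j\in\{0,\dots,4\}$. By Proposition 2.2(1), for each generator $x\in\{u_{ij},D^{\pm1},s_a\}$ we have
$$\pi(x)=\pi_0(x)+n(x),$$
where $\pi_0(x)$ preserves weight and is independent of $y$, and $n(x)$ strictly lowers weight. Let $C$ bound the $y$-degrees of the finitely many $n(x)$. In the expansion of a product of the $\pi(x)$, every term with five factors $n(x)$ vanishes. Therefore
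$$\pi(R)\subseteq P_{\le4C}\otimes\operatorname{End}\mathcal M, \tag{2.4}$$
where $P_{\le l}$ denotes the polynomials of degree at most $l$.

**Change of basis.** The weight-preserving parts define a representation $\pi_0$ of $R$ on $\mathcal M$. It is the direct sum of the tensor product modules $M_i\otimes R\otimes M_j$. Here $L$ acts on $M_i$ and $M_j$ by the diagonal blocks of the two symbols, and the $s_a$ act on them by zero. Each summand is free over $R$ by Lemma 1.2(1).

Choose a weight-homogeneous $R$-basis $\Xi$ of $(\mathcal M,\pi_0)$. Define a linear map $g:\mathcal M\to P\otimes\mathcal M$ by
$$g(\pi_0(r)\xi)=\pi(r)(1\otimes\xi)\qquad(r\in R,\ \xi\in\Xi).$$
By (2.4), its image lies in $P_{\le4C}\otimes\mathcal M$. Since $P_{\le4C}$ is finite-dimensional, $g$ is an element of $P\otimes\operatorname{End}\mathcal M$. The element $g-1$ strictly lowers weight, so $g$ is invertible in that algebra. By construction, $g^{-1}\pi(r)g=\pi_0(r)$.

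Put $\Psi=g^{-1}\Phi g$. Since $P$ is central, $g$ commutes with $A\otimes1$. Hence $\Psi(y_a)=y_a\otimes1+1\otimes\pi_0(s_a)$, and $\Psi$ is a twisting map with symbol $(\pi_0(u),\pi_0(D))$. So $\Psi$ is straight and satisfies (1). It satisfies (2) because $(\varepsilon\otimes\mathrm{id})\Psi$ is conjugate to $(\varepsilon\otimes\mathrm{id})\Phi$. ∎

## 3. The Hopf algebra associated to a Frobenius algebra

**Theorem 3.1.** *Let $A$ be an augmented algebra that is Frobenius over a central polynomial subalgebra and satisfies (a) or (b) of Proposition 1.6. There is a finitely presented Hopf algebra $H$ with bijective antipode, together with a comodule algebra structure $\rho:A\to A\otimes H$, having the following property. For every algebra map $\varepsilon:A\to k$, the map $(\varepsilon\otimes\mathrm{id})\rho$ makes $A$ a quantum homogeneous space with base point $\varepsilon$.*

*Proof.* The case $A=k$ is trivial. Otherwise choose an adapted basis by Proposition 1.6.

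Apply Proposition 2.3 to $A$ and to $A^{op}$. This gives twisting maps
$$\Psi:A\to A\otimes\operatorname{End}\mathcal M,\qquad \Psi':A\to A\otimes(\operatorname{End}\mathcal M')^{op}.$$
Both are straight. For $\Psi'$ this uses the fact, noted in Lemma 1.7, that the transpose of an invertible symbol is invertible.

For $N\geq1$ put
$$V'=P_{\le N}\oplus\bigoplus_ikw_i,\qquad V=P_{\le2N}\oplus\bigoplus_iP_{\le N}w_i\oplus kz.$$
Call a straight twisting map $\psi:A\to A\otimes T$ *bounded* if $\psi(w_j)\in V'\otimes T$ for all $j$ and $\psi(z)\in V\otimes T$. Fix $N$ large enough that $\Psi$ and $\Psi'$ are bounded.

**The bialgebra.** A bounded map is determined by the finitely many coefficients in $T$ of $\psi(y_a)$, $\psi(w_j)$ and $\psi(z)$. The conditions on these coefficients are invertibility of $u$ and $D$, and finitely many equations expressing the defining relations of $A$. Hence there is a finitely presented algebra $H$ with a universal bounded map $\rho:A\to A\otimes H$.

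Every bounded map satisfies
$$\psi(P_{\le l})\subseteq P_{\le l}\otimes T,\qquad \psi(V')\subseteq V'\otimes T,\qquad \psi(V)\subseteq V\otimes T.$$
It follows that the composite $(\psi\otimes\mathrm{id})\psi'$ of bounded maps is bounded. Its symbol is $\big(\sum_lu_{il}\otimes u'_{lj},\,D\otimes D'\big)$. The identity $A\to A\otimes k$ is also bounded.

By universality, $H$ is a bialgebra and $\rho$ is a coaction. Moreover, $\Psi$ makes $\mathcal M$ a left $H$-module, and $\Psi'$ makes $\mathcal M'$ a right $H$-module.

**The antipode.** The symbol of $\rho$ defines a bialgebra map $L\to H$. It is injective because $\mathcal M$ is a nonzero free $L$-module.

The algebra $H$ is generated by $L$ and the coefficients of the comodule $V$. Filter $V$ first by the subcomodules $P_{\le l}$ for $l\le2N$, and then by $P_{\le2N}\oplus\bigoplus_iP_{\le l}w_i$ for $l\le N$. The subquotients are direct sums of the comodules with matrices $1$, $u$ and $D$, so they are $L$-comodules. By Lemma 1.4, $H$ has a bijective antipode.

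**Faithful flatness.** By Proposition 2.3(2), $\mathcal M$ and $\mathcal M'$ are free over $A$ via $(\varepsilon\otimes\mathrm{id})\rho$. Proposition 1.3 completes the proof. ∎

## 4. Gorenstein and skew Calabi–Yau algebras

### 4.1. Commutative algebras

**Theorem 4.1.** *Every nonzero commutative, affine, equidimensional Gorenstein algebra $A$ with canonical module isomorphic to $A$ satisfies the conclusion of Theorem 3.1.*

*Proof.* Let $P\subseteq A$ be a Noether normalization. Since $A$ is Cohen–Macaulay and equidimensional, it is projective over $P$, and its canonical module is $\operatorname{Hom}_P(A,P)$. A free generator of this module is a Frobenius form with $\nu=\mathrm{id}$. Apply Theorem 3.1. ∎

The theorem covers every smooth connected affine variety with trivial canonical bundle. It also covers every complete intersection $k[x_1,\dots,x_m]/(f_1,\dots,f_c)$ of dimension $m-c$, since the Koszul complex trivializes its canonical module. In particular, every hypersurface and every plane curve is a quantum homogeneous space, whether or not it is reduced or irreducible.

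**Theorem 4.2.** *Every commutative affine quantum homogeneous space $A\subseteq H$ is Gorenstein.*

*Proof.* Put $\Theta^i=\operatorname{Ext}^i_{A^e}(A,A^e)$, a finitely generated $A$-module. We first show that it is projective.

Consider the $A$-$H$-bimodule $Y=A\otimes H$. Since $H$ is right flat over $A$ and $A^e$ is noetherian,
$$HH^i(A,Y)\cong H\otimes_A\Theta^i.$$
The action of $a\in A$ on the right-hand side is induced by $x\otimes h\mapsto xa\otimes h$.

Let $Y^{ad}$ be $Y$ with the left $A$-action $a\cdot\xi=a_1\xi S(a_2)$. Send a Hochschild cochain $f$ to the cochain
$$(a^1,\dots,a^n)\longmapsto f(a^1_1,\dots,a^n_1)\,S(a^1_2\cdots a^n_2).$$
This is an isomorphism onto the bar complex of $Y^{ad}$. Hence $HH^i(A,Y)\cong\operatorname{Ext}^i_A(k,Y^{ad})$.

The map $x\otimes h\mapsto x_1\otimes hS(x_2)$ is an isomorphism from the free $A$-module $A\otimes H$ to $Y^{ad}$. Its inverse is $x\otimes h\mapsto x_1\otimes hS^2(x_2)$. It transforms the operator $x\otimes h\mapsto xa\otimes h$ on $Y$ into the operator $x\otimes h\mapsto xa_1\otimes hS^2(a_2)$ on the free module.

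As $A$ is commutative, it acts on $\operatorname{Ext}^i_A(k,A)$ through $\varepsilon$. Therefore
$$H\otimes_A\Theta^i\cong\operatorname{Ext}^i_A(k,A)\otimes H,$$
where $a$ acts on the right-hand side by right multiplication by $S^2(a)$. This module is flat, because $S^2$ is an automorphism of $H$. So $H\otimes_A\operatorname{Tor}^A_1(\Theta^i,-)=0$. By faithful flatness, $\Theta^i$ is flat, and hence projective.

By the reduction formula of [AILN], $A$ has a dualizing complex $\omega$ with
$$\mathrm{RHom}_{A^e}(A,A^e)\cong\mathrm{RHom}_A(\omega,A).$$
Let $\mathfrak p$ be a minimal prime. Then $\omega_{\mathfrak p}$ is a shift of the injective hull $I$ of the residue field. The nonzero module $\operatorname{Hom}_{A_{\mathfrak p}}(I,A_{\mathfrak p})$ is one of the $\Theta^i_{\mathfrak p}$, so it is free.

A basis element is a map $I\to A_{\mathfrak p}$ whose image has zero annihilator. Since $A_{\mathfrak p}$ is artinian local, this map is surjective. As $I$ is indecomposable, $I\cong A_{\mathfrak p}$. Thus $\bigoplus_i\Theta^i$ has rank one at every minimal prime, and hence at every prime.

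Localize at an arbitrary prime, with residue field $\kappa$. Then
$$\mathrm{RHom}(\omega\otimes^{\mathbf L}\omega,\omega)\cong\mathrm{RHom}(\omega,A)$$
is a shift of $A$. By duality, $\omega\otimes^{\mathbf L}\omega$ is a shift of $\omega$. The nonzero Laurent series $p(t)=\sum_i\dim_\kappa\operatorname{Tor}_i(\kappa,\omega)\,t^i$ therefore satisfies $p^2=t^jp$ for some $j$. So $p=t^j$, and $\omega$ is a shift of the local ring. That ring is therefore Gorenstein. ∎

**Corollary 4.3.**

1. *A commutative connected graded affine algebra is a quantum homogeneous space if and only if it is Gorenstein.*
2. *A closed point of a scheme of finite type over $k$ has an affine neighbourhood that is a quantum homogeneous space if and only if its local ring is Gorenstein.*

*Proof.* Necessity is Theorem 4.2. A connected graded Gorenstein algebra is equidimensional, and its canonical module is free. A Gorenstein point has an equidimensional Gorenstein affine neighbourhood on which the canonical module is free. Theorem 4.1 applies in both cases. ∎

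**Question 4.4.** Is every commutative, affine, equidimensional Gorenstein algebra a quantum homogeneous space, even when its canonical module is not free?

### 4.2. Skew Calabi–Yau algebras finite over their centres

**Theorem 4.5.** *Let $A$ be an augmented affine skew Calabi–Yau algebra that is finite over its centre. If $A$ has a Nakayama automorphism $\mu$ of finite order, then it satisfies the conclusion of Theorem 3.1.*

*Proof.* The centre is affine by the Artin–Tate lemma. Let $P$ be a Noether normalization of it, and let $d$ be the Calabi–Yau dimension of $A$. We use three facts about rigid dualizing complexes over $A$:

- $A_{\mu^{-1}}[d]$ is one [VdB, BZ];
- $\mathrm{RHom}_P(A,P)[\dim P]$ is one [Ye];
- any two are isomorphic [VdB].

Since $\operatorname{Hom}_P(A,P)\ne0$, it follows that $d=\dim P$ and that $\operatorname{Ext}^i_P(A,P)=0$ for $i>0$. So $A$ is projective over $P$. It also follows that $\operatorname{Hom}_P(A,P)\cong A_{\mu^{-1}}$ as bimodules. Thus $A$ is Frobenius over $P$, with $\nu=\mu^{\pm1}$.

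The algebra $A\otimes_PK$ is self-injective and has finite global dimension, so it is semisimple. Hence condition (b) holds, and Theorem 3.1 applies. ∎

**Corollary 4.6.** *Every connected graded Artin–Schelter regular domain that is finite over its centre is a quantum homogeneous space.*

*Proof.* Such an algebra $A$ is affine and skew Calabi–Yau with a graded Nakayama automorphism [RRZ]. As in the preceding proof, it is Frobenius over $P$, and $\nu=\mu^{\pm1}$ is graded.

The automorphism $\nu$ fixes the centre of the division algebra $A\otimes_PK$, so it is conjugation by some element $g$. In characteristic zero, $g$ is separable over $K$, so $\nu$ is semisimple. Hence $\nu$ is diagonalizable on each graded component of $A$.

If $gag^{-1}=\zeta a$ with $a\neq0$, then taking norms to $K$ gives $\zeta^n=1$, where $n=\operatorname{rank}_PA$. So $\nu^n=\mathrm{id}$, and Theorem 4.5 applies. ∎

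### 4.3. Koszul algebras

For Koszul algebras, a Hopf Galois object can replace the twisting maps of §2.1.

**Theorem 4.7.** *Every Koszul Artin–Schelter regular algebra $A$ is a quantum homogeneous space, with its augmentation as base point.*

*Proof.* Let $P$ be the polynomial ring of the same global dimension. Let $L_P$ and $L_A$ be Manin's universal Hopf algebras coacting on the graded algebras $P$ and $A$. By [RV] and [HNU], they have bijective antipodes, and there is a monoidal equivalence of their comodule categories taking the graded algebra $P$ to $A$.

By Hopf Galois theory (see [Bi]), the equivalence and its inverse are cotensor products with mutually inverse bi-Galois objects $Z$ and $Z'$. This gives graded algebra maps
$$\psi_1:A\cong P\,\square\,Z\subseteq P\otimes Z,\qquad \psi_2:P\cong A\,\square\,Z'\subseteq A\otimes Z'.$$
It also gives an algebra map $\delta:L_A\to Z'\otimes Z$ with $(\psi_2\otimes\mathrm{id})\psi_1=(\mathrm{id}\otimes\delta)\rho_A$, where $\rho_A$ is the coaction of $L_A$.

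Bijectivity of the Galois maps shows that $a\otimes c\mapsto\psi_1(a)(1\otimes c)$ and $a\otimes c\mapsto(1\otimes c)\psi_1(a)$ are bijections $A\otimes Z\to P\otimes Z$. So $P\otimes Z$ is free over $A$ on both sides.

For an algebra $T$, consider pairs consisting of an algebra map $f:L_A\to T$ and a linear map $b:A_1\to T$ such that
$$x\longmapsto(\mathrm{id}\otimes f)\rho_A(x)+1\otimes b(x)\qquad(x\in A_1)$$
extends to an algebra map $A\to A\otimes T$. Let $H$ be the algebra representing these pairs.

As in Theorem 3.1, composition makes $H$ a bialgebra coacting on $A$. The bialgebra map $L_A\to H$ is injective, since the pair $(\mathrm{id},0)$ splits it. Lemma 1.4, applied to $V=k\oplus A_1$, gives $H$ a bijective antipode.

Let $\Delta_P$ be the additive coproduct of $P$, and put $T=Z'\otimes P\otimes Z$. The map
$$\Psi=(\psi_2\otimes\mathrm{id}\otimes\mathrm{id})(\Delta_P\otimes\mathrm{id})\psi_1:A\to A\otimes T$$
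arises from such a pair, with $f$ given by $\delta$ in the outer factors. It therefore defines an algebra map $H\to T$. Since $(\varepsilon\otimes\mathrm{id})\Psi=1\otimes\psi_1$, the algebra $T$ is free over $A$ on both sides. Proposition 1.3 completes the proof. ∎
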